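\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Well-posedness by conservative noise]{Conservative noise and well-posedness of stochastic equations with measurable drift on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a linear noise for which the equation
\[ dX=F(X)\,dt+R_0X\circ dW_0+R_1X\circ dW_1+G\,dB \]
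on a Banach space with a basis has a pathwise unique maximal strong solution, for every initial value and every Borel drift $F$ that is bounded on bounded sets. The drift need not contain a smoothing linear part, and it may lose derivatives. On a Hilbert space $R_0$ and $R_1$ are skew-adjoint, and $G$ can be arbitrarily small. Under natural growth conditions the solutions are global and strongly Feller. We also show that in dimensions two and three Kraichnan's transport noise, combined with additive noise, gives well-posedness in law for all bounded measurable drifts on $L^2$ without viscosity.
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the stochastic equation
\begin{equation}\label{eq.main}
dX=F(X)\,dt+R_0X\circ dW_0+R_1X\circ dW_1+G\,dB
\end{equation}
on a real Banach space $E$ with a Schauder basis $(e_n)_{n\ge1}$. We write $x=\sum x_ne_n$. The drift $F$ is only Borel measurable. The processes $W_0,W_1,B_1,B_2,\dots$ are independent real Brownian motions, $GB=\sum g_nB_ne_n$ with $g_n>0$, and
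\[ R_ix=\sum_{n\equiv i\ (\mathrm{mod}\ 2)}\kappa_n\,(x_ne_{n+1}-x_{n+1}e_n) \]
with $\kappa_n>0$. The equation is read coordinate by coordinate. For an orthonormal basis of a Hilbert space, $R_0$ and $R_1$ are skew-adjoint, so that each Stratonovich term, acting alone, preserves the norm.\medskip

In finite dimensions, additive noise gives unique strong solutions for all bounded measurable drifts, by the theorems of Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. In infinite dimensions even Peano's theorem fails \cite{Go}, and the general theory deals with equations $dX=[AX+F(X)]dt+G\,dB$ in which $A$ is smoothing. Extending work of Chojnowska-Michalik and Go{\l}dys \cite{CG}, Kunze \cite{Ku} proved weak existence and uniqueness in law on Banach spaces for all bounded measurable $F$. He assumes an integrable gradient estimate for the linear equation. This forces $A$ to generate a compact semigroup, and his second order examples end at dimension three.

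Da Prato, Flandoli, Priola and R\"ockner \cite{DFPR} obtained pathwise uniqueness for almost every initial value when $G=I$ and $A$ is self-adjoint with $(-A)^{-1+\delta}$ of trace class. They point out that the simplest infinite dimensional examples of non-uniqueness are beyond their theory, because it needs a regularizing operator $A$. The recent results \cite{ABOS,ABGS} for H\"older drifts also rely on $A$. For $A=0$, strong solutions with additive fractional noise are constructed in \cite{BBMP} under conditions on the individual components of $F$. Some restriction is unavoidable there: no additive noise works for all bounded measurable $F$ (Proposition \ref{p.additive}).\smallskip

This leaves the question whether noise by itself can restore well-posedness in infinite dimensions. Our main result says that it can. To include differential operators in the drift, we fix a nondecreasing sequence $\beta_n\ge1$ and put $|f|_\beta:=\sup_n|f_n|/\beta_n$.

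\begin{hyp}\label{hyp}
(1) The basis satisfies $\inf_n\|e_n\|>0$ and $\sup_n\|e_n\|/\beta_n<\infty$.

(2) $F=(F_n)$ is a sequence of Borel functions $F_n:E\to\R$, and $|F(\cdot)|_\beta$ is bounded on bounded subsets of $E$.
\end{hyp}

For a normalized basis, this covers every Borel map $F:E\to E$ that is bounded on bounded sets.

\begin{thm}\label{t.main}
Let $(\beta_n)$ and $(g_n)$ be given. There is a sequence $(\kappa_n)$ such that the following holds for all $E$ and $F$ satisfying Hypothesis \ref{hyp}.
\begin{enumerate}
\item For every $x\in E$, equation \eqref{eq.main} has a strong solution $X$ starting at $x$, with continuous paths in $E$, up to a time $\tau_\infty>0$ such that $\sup_{t<\tau_\infty}\|X(t)\|=\infty$ on $\{\tau_\infty<\infty\}$. Every local solution with the same initial value and the same noise is a restriction of $X$.
\item We have $\tau_\infty=\infty$ almost surely if, for some constant $M$, either
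\begin{enumerate}
\item $|F(x)|_\beta\le M(1+\|x\|)$ for all $x\in E$, or
\item $(e_n)$ is an orthonormal basis of a Hilbert space, $\sum g_n^2<\infty$, and $\sum F_n(x)x_n\le M(1+\|x\|^2)$ whenever $\sum\beta_n|x_n|<\infty$.
\end{enumerate}
In both cases the solutions form a Markov process whose transition semigroup $\cP$ is strongly Feller.
\end{enumerate}
Any given finite number of the $\kappa_n$ can be taken arbitrarily small.
\end{thm}

The theorem applies to ordinary differential equations on Banach spaces, to semilinear wave, Schr\"odinger and heat equations in every dimension, and to the Euler equations with a measurable force; see Section \ref{sect.ex}. For bounded drift there is also a unique invariant measure (Theorem \ref{t.inv}).

The smoothing comes from anomalous dissipation. The two families of rotations together carry energy to infinite frequency in finite time, and in It\^o form a strong damping appears. We stress that this noise is designed for the purpose: the $\kappa_n$ are chosen recursively and grow very fast. The same mechanism operates for a standard model of turbulent transport, although there we obtain only uniqueness in law.

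\begin{thm}\label{t.transport}
Let $d\in\{2,3\}$, $0<\alpha<1-\frac d4$ and $\frac d2-1+\alpha<\gamma<1-\alpha$. Let $H$ be the space of mean zero functions in $L^2(\mathbb T^d)$, $V$ the incompressible Kraichnan field of exponent $\alpha$, and $B$ an independent cylindrical Wiener process on $H$. For every bounded Borel $F:H\to H$ and every initial value in $H$, the equation
\begin{equation}\label{eq.transport}
dX=F(X)\,dt-\nabla X\circ dV+(-\Delta)^{-\gamma/2}dB
\end{equation}
has a weak solution, which is unique in law. Its transition semigroup is strongly Feller.
\end{thm}

Thus transport noise can take the place of the Laplacian in Kunze's theorem. As in that theorem, $F$ need not take values in the range of the additive noise.\medskip

Rotations of neighbouring modes were introduced as a noise by Barbato, Flandoli and Morandin \cite{BFM1,BFM2}. They proved uniqueness in law and anomalous dissipation for the dyadic model, whose particular drift can be removed by Girsanov's theorem. Conservative noise has since been used for other specific nonlinearities, for example to obtain uniqueness for the two-dimensional Euler equations \cite{CM} and to delay blow-up in three dimensions \cite{JR}. The linear smoothing estimate behind Theorem \ref{t.transport} is the anomalous regularization of \cite{CM,GGM}; see \cite{Ro} for the torus.\medskip

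We close with the plan of the proof. Section \ref{sect.prelim} treats the equation with a given forcing in place of $F(X)$. In Section \ref{sect.tv} we show that, in total variation, the law of $X(t+h)$ given the past up to time $t$ hardly depends on the drift or on the high modes of $X(t)$. Consequently, if $\kappa_{m+1}$ is large, the first $m$ coordinates of every solution approximately solve one and the same equation in $\R^m$. Zvonkin's transformation shows that this equation is stable. The stability constants deteriorate with $m$, but they do not involve $\kappa_{m+1}$, which we can choose afterwards. This argument is carried out in Section \ref{sect.well}. Invariant measures are discussed in Section \ref{sect.inv}, and Theorem \ref{t.transport} is proved in Section \ref{sect.transport}.

\section{Preliminaries}\label{sect.prelim}

\subsection{Notation}
Enlarging $\beta$ only weakens the assumptions of Theorem \ref{t.main}, so we assume $g_n+g_n^{-1}\le\beta_n$. We put $\kappa_0:=0$. Our sequence $(\kappa_n)$ will satisfy, for some constant $c$,
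\begin{equation}\label{eq.K}
\kappa_n\ge256\,\kappa_{n-1},\qquad \kappa_{n-1}+\beta_n\le c\,\kappa_n^{1/8}\qquad(n\ge1).
\end{equation}
Until Section \ref{sect.well} nothing else about it is used. Note that $\sum\kappa_n^{-a}<\infty$ for all $a>0$. Unless stated otherwise, constants $C$ depend only on $E$, its basis, $\beta$ and $\kappa$. The norm of $L^4(\Omega)$ is $\|\cdot\|_4$, and $B_b(E)$ is the space of bounded Borel functions.

Let $P_m$ be the basis projections and $|x|_*:=\sup_n\kappa_n^{-1/2}|x_n|$. By Hypothesis \ref{hyp} (1) we have $|x_n|\le C\|x\|$ and $x_n\to0$. Hence
\begin{equation}\label{eq.star}
|x|_*\le C\|x\|,\qquad |x-P_mx|_*\le C\kappa_{m+1}^{-1/2}\|x\|.
\end{equation}
Put $\lambda_n:=\frac12(\kappa_{n-1}^2+\kappa_n^2)\in[\frac12\kappa_n^2,\kappa_n^2]$ and $S(t)x:=\sum e^{-\lambda_nt}x_ne_n$. For $t>0$ we have $S(t)=\sum_m(e^{-\lambda_mt}-e^{-\lambda_{m+1}t})P_m$, so $S$ is a bounded, strongly continuous semigroup on $E$.

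\subsection{Solutions}
Filtrations satisfy the usual conditions, and the noise is Brownian with respect to them. Write $W_n:=W_{n\bmod2}$. For a progressive process $f=(f_n)$ consider the system
\begin{equation}\label{eq.lin}
dX_n=(f_n-\lambda_nX_n)\,dt+\kappa_{n-1}X_{n-1}\,dW_{n-1}-\kappa_nX_{n+1}\,dW_n+g_n\,dB_n .
\end{equation}
We call it $[f,G]$, and $[f,0]$ if the last term is omitted. A \emph{solution} up to a stopping time $\tau$ is an adapted process with continuous paths in $E$ whose coordinates satisfy \eqref{eq.lin} up to $\tau$. The term $-\lambda_nX_n$ is exactly the It\^o correction of the two Stratonovich integrals in the $n$-th coordinate of \eqref{eq.main}. A solution of \eqref{eq.main} is therefore a solution of $[F(X),G]$. It is \emph{strong} if it is adapted to the completed filtration of the noise.

With
\[ (\K X)_n(t):=\int_0^te^{-\lambda_n(t-s)}\big(\kappa_{n-1}X_{n-1}\,dW_{n-1}-\kappa_nX_{n+1}\,dW_n\big), \]
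the system \eqref{eq.lin} is equivalent to
\begin{equation}\label{eq.mild}
X_n(t)=e^{-\lambda_nt}X_n(0)+\int_0^te^{-\lambda_n(t-s)}(f_n\,ds+g_n\,dB_n)+(\K X)_n(t).
\end{equation}

\subsection{The linear equation}
The first lemma uses the closed equation for second moments, as in \cite{BFM1}.

\begin{lem}\label{l.unique}
Two solutions of $[f,G]$, or of $[f,0]$, up to $\tau$ with the same initial value agree up to $\tau$.
\end{lem}

\begin{proof}
After further stopping, their difference $D$ is bounded in $E$. Put $p_n:=\int_0^\infty e^{-t}\E[D_n(t)^2\one_{t\le\tau}]\,dt$. Since $D=\K(D\one_{[0,\tau]})$ up to $\tau$, It\^o's isometry gives
\[ (1+\kappa_{n-1}^2+\kappa_n^2)\,p_n\le\kappa_{n-1}^2p_{n-1}+\kappa_n^2p_{n+1}. \]
By dominated convergence $p_n\to0$, so $(p_n)$ attains its maximum. The inequality shows that this maximum is zero.
\end{proof}

Let $k(s):=s^{-7/16}e^{-\lambda_1s/2}$ and
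\[ \Theta_T(f):=\sup_{t\le T}\int_0^tk(t-s)\,\big\||f(s)|_\beta\big\|_4\,ds . \]
If $|f|_\beta\le M$, then $\Theta_T(f)\le CM$ for all $T$.

\begin{lem}\label{l.exist}
Let $x$ be a bounded, $\F_0$-measurable, $E$-valued random variable with $|x|_*\le r$, and let $\Theta_T(f)<\infty$. Then $[f,G]$ has a solution $X$ on $[0,T]$ starting at $x$. With $N:=r+\Theta_T(f)+1$, the process $Y:=X-S(\cdot)x$ satisfies
\begin{equation}\label{eq.mom}
\sup_{t\le T}\|Y_n(t)\|_4\le CN\kappa_n^{-3/4},\qquad
\Big\|\sup_{t\le T}|Y_n(t)|\Big\|_4\le CN(1+T)^{1/4}\kappa_n^{-1/4}.
\end{equation}
The same holds for $[f,0]$ with $N:=r+\Theta_T(f)$.
\end{lem}

\begin{proof}
We use the inequality $\|\int\psi\,dW\|_4^2\le3\int\|\psi\|_4^2\,ds$, which follows from It\^o's formula. On sequences of progressive processes consider the norm $[Y]:=\sup_n\sup_{t\le T}\kappa_n^{3/4}\|Y_n(t)\|_4$. As $2\lambda_n\ge\kappa_n^2$,
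\[ \kappa_n^{3/4}\|(\K Y)_n(t)\|_4\le\sqrt3\Big(\Big(\frac{\kappa_{n-1}}{\kappa_n}\Big)^{1/4}+\Big(\frac{\kappa_n}{\kappa_{n+1}}\Big)^{3/4}\Big)[Y]\le\tfrac12[Y]. \]
Equation \eqref{eq.mild} reads $Y=Y^0+\K Y$, where $Y^0$ is the sum of three terms. By \eqref{eq.K}, the first satisfies
\[ \|(\K S(\cdot)x)_n(t)\|_4\le\sqrt3\,r\big(\kappa_{n-1}^{3/2}\kappa_n^{-1}+\kappa_n\kappa_{n+1}^{-1/2}\big)\le Cr\kappa_n^{-3/4}. \]
The integral with respect to $B_n$ has norm at most $\sqrt3\,g_n/\kappa_n\le C\kappa_n^{-3/4}$. Finally, $\beta_ne^{-\lambda_ns}\le C\kappa_n^{-3/4}k(s)$, so $I_n(t):=\int_0^te^{-\lambda_n(t-s)}|f_n|\,ds$ has norm at most $C\kappa_n^{-3/4}\Theta_T(f)$. The contraction principle yields $Y$ and the first estimate.

Write $Y_n$ as the sum of its Lebesgue integral, which is dominated by $I_n$, and its stochastic integral $\xi_n$. Then $e^{\lambda_nt}I_n$ is increasing and $e^{\lambda_nt}\xi_n$ is a martingale. On an interval of length at most $1/\lambda_n$, Doob's inequality therefore gives $\|\sup|Y_n|\|_4\le CN\kappa_n^{-3/4}$. Covering $[0,T]$ by at most $1+\lambda_nT$ such intervals gives the second estimate. Since $\|e_n\|\le C\kappa_n^{1/8}$, the series $\sum Y_ne_n$ converges in $C([0,T];E)$ almost surely.
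\end{proof}

In particular, for deterministic $x$ and bounded $|f|_\beta$,
\begin{equation}\label{eq.L2}
\sup_n\ \kappa_n^{3/2}\,\E\int_0^TX_n(t)^2\,dt<\infty .
\end{equation}

\section{Perturbation of the linear transition semigroup}\label{sect.tv}

Let $Z^z$ be the solution of $[0,G]$ starting at $z\in E$, and put $\cT(h)\phi(z):=\E\phi(Z^z(h))$. By the construction in Lemma \ref{l.exist}, this does not depend on the stochastic basis. The next result compares an arbitrary forced solution with $\cT$. The forcing is not an admissible shift of $B$, so we first spread it over the remaining time. This time-shifted Girsanov argument goes back to Mattingly and Suidan \cite{MS}.

\begin{prop}\label{p.tv}
Let $X$ solve $[f,G]$ on $[0,\infty)$, where $|f|_\beta\le M$. Let $t\ge0$, $0<h\le1$ and $z\in E$. Then the laws of $X(t+h)$ and $Z^z(h)$ are equivalent. For $\phi\in B_b(E)$ with $|\phi|\le1$ we have, almost surely,
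\begin{equation}\label{eq.tv}
\big|\E[\phi(X(t+h))\,|\,\F_t]-\cT(h)\phi(z)\big|\le C\big(h^{-1}|X(t)-z|_*+Mh^{1/16}\big).
\end{equation}
\end{prop}

\begin{proof}
We shift time and condition on an event in $\F_t$. It is then enough to assume that $t=0$ and that $y:=X(0)-z$ is bounded with $|y|_*\le r$, and to show that the two laws are equivalent and at total variation distance at most $C(r/h+Mh^{1/16})$.

Let $U$ solve $[f(s)/(h-s),0]$ on $[0,h)$ with $U(0)=y/h$. Since
\[ \int_0^\infty\sigma^{-7/16}(h-s+\sigma)^{-1}d\sigma=C(h-s)^{-7/16}, \]
Lemma \ref{l.exist} gives
\begin{equation}\label{eq.U}
\|U_n(s)\|_4\le\frac rh\kappa_n^{1/2}e^{-\lambda_ns}+C\kappa_n^{-3/4}\Big(\frac rh+M(h-s)^{-7/16}\Big).
\end{equation}
Put $u_n:=U_n/g_n$ and $|u|^2:=\sum u_n^2$. As $g_n^{-2}\le C\kappa_n^{1/4}$,
\begin{equation}\label{eq.cost}
\E\int_0^h|u|^2\,ds\le C\big(r^2h^{-2}+M^2h^{1/8}\big)=:I .
\end{equation}
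The process $(h-s)U(s)$ solves $[f-U,0]$ and starts at $y$. Hence $\tilde X(s):=X(s)-(h-s)U(s)$ starts at $z$ and solves $[0,G]$ on $[0,h)$, with $B$ replaced by $\tilde B:=B+\int_0^\cdot u\,ds$.

Let $\mathcal E$ be the stochastic exponential of $-\sum\int u_n\,dB_n$ on $[0,h]$. Let $\tau_j$ be the minimum of $h$ and the first time at which $\int_0^\cdot|u|^2ds$ reaches $j$. Under $\P_j:=\mathcal E(\tau_j)\P$, the pair $(W_0,W_1)$ is still a Brownian motion, and the equation for $U$ does not contain $B$. By Lemmas \ref{l.unique} and \ref{l.exist}, estimate \eqref{eq.cost} therefore holds under $\P_j$ too. Thus
\[ \E\big[\mathcal E(\tau_j)\log\mathcal E(\tau_j)\big]=\tfrac12\,\E_{\P_j}\int_0^{\tau_j}|u|^2\,ds\le I/2 . \]
So the $\mathcal E(\tau_j)$ are uniformly integrable, and $\tilde\P:=\mathcal E(h)\P$ is a probability measure equivalent to $\P$. Pinsker's inequality gives $\E|\mathcal E(h)-1|\le\sqrt I$.

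Under $\tilde\P$, the processes $W_0,W_1,\tilde B_n$ are independent Brownian motions. By Lemma \ref{l.unique}, $\tilde X$ agrees on $[0,h)$ with the solution $\tilde Z^z$ driven by them. By \eqref{eq.U}, $(h-s)U_n(s)\to0$ in probability as $s\uparrow h$. Hence $X(h)=\tilde Z^z(h)$, and both claims follow.
\end{proof}

Taking $f=0$, we see that $\cT(h)\phi$ is Lipschitz continuous. As $E$ is separable, \eqref{eq.tv} then holds for all $z$ outside one null set. We may therefore insert random values of $z$.

\section{Well-posedness}\label{sect.well}

\subsection{A stability estimate in finite dimensions}
Fix $m$ and $\kappa_1,\dots,\kappa_m$. We identify $P_mE$ with $\R^m$ and write $|\cdot|$ for the Euclidean norm. Let $\Lambda:=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ and $\bW:=(W_0,W_1,B_1,\dots,B_m)$. Define the matrix $\sigma(z)$ by
\[ (\sigma(z)\,d\bW)_n=\kappa_{n-1}z_{n-1}\,dW_{n-1}-\kappa_nz_{n+1}\,dW_n+g_n\,dB_n,\qquad z_{m+1}:=0 . \]
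Then $\sigma$ is affine and $\sigma\sigma^T\ge\min_{n\le m}g_n^2$. We compare the equations
\begin{align}
d\eta&=(b(\eta)-\Lambda\eta)\,dt+\sigma(\eta)\,d\bW,\label{eq.eta}\\
d\xi&=(b(\xi)-\Lambda\xi+a)\,dt+\sigma(\xi)\,d\bW+\psi\,e_m\,dW_m,\label{eq.xi}
\end{align}
where $a$ and $\psi$ are progressive. The error $a$ will be small only after integration in time. The proof combines Zvonkin's transformation, in the resolvent form of \cite{FGP}, with the logarithmic functional of \cite{CD}.

\begin{lem}\label{l.stab}
Let $K\ge1$ and $0<\eps<1$. There is $\delta\in(0,1]$, depending only on $m,K,\eps$ and on $\kappa_n,g_n$ for $n\le m$, with the following property. Let $b$ be Borel with $|b|\le K$, and let $\eta,\xi$ solve \eqref{eq.eta}, \eqref{eq.xi} up to a stopping time $\tau\le K$, with $\xi(0)=\eta(0)$. Suppose that $|\xi|\le K$, $|\psi|\le K$ and $|a|\le2K$ up to $\tau$, and that
\begin{equation}\label{eq.small}
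\sup_t\ \E\Big|\int_0^{t\wedge\tau}a\,ds\Big|^2\le\delta^2,\qquad \E\int_0^\tau\psi^2\,ds\le\delta^2 .
\end{equation}
Then $\P(\sup_{t\le\tau}|\xi-\eta|>\eps)\le\eps$.
\end{lem}

\begin{proof}
In this proof, constants depend only on $m$, $K$ and on $\kappa_n,g_n$ for $n\le m$. Let $\tau'$ be the minimum of $\tau$ and the first time at which $|\xi-\eta|=\eps$. Up to $\tau'$ both processes stay in the ball of radius $K+1$ and have bounded coefficients. Their diffusion matrices are uniformly elliptic, since $\psi$ does not affect the coefficients of the $B_n$. Put $p:=2m+2$. By \cite[Chapter 2]{Kr1}, It\^o's formula holds up to $\tau'$ for functions in $W^{2,p}$, and we have Krylov's estimate
\begin{equation}\label{eq.krylov}
\E\int_0^{\tau'}\big(v(\xi)^2+v(\eta)^2\big)\,ds\le C\|v\|_{L^p}^2 .
\end{equation}

{\it Step 1 --} We remove the drift $b$.

Take $\chi\in C_c^\infty(\R^m)$ equal to $1$ on that ball, and let
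\[ Lu(z):=\tfrac12\operatorname{tr}\big[(\sigma\sigma^T)(\chi(z)z)\,D^2u(z)\big]+\chi(z)(b(z)-\Lambda z)\cdot\nabla u(z). \]
The coefficients are bounded, and the leading ones are Lipschitz and uniformly elliptic. By \cite[Chapter 5]{Kr2}, for $\mu\ge C$ the equation $\mu u-Lu=\chi b$ has a solution with $\mu\|u\|_{L^p}+\mu^{1/2}\|\nabla u\|_{L^p}+\|D^2u\|_{L^p}\le C$. Since $p>2m$, we can fix $\mu$, independently of $b$, so that $|\nabla u|\le\frac12$ and $\nabla u$ is $\frac12$-H\"older with constant $C$. The map $\Phi(z):=z+u(z)$ satisfies $L\Phi=\mu u-\Lambda z$ on the ball. It\^o's formula gives $\Phi(\xi)-\Phi(\eta)=\Delta+J$ up to $\tau'$. Here $\Delta(0)=0$, $d\Delta=\Gamma_0\,dt+\Gamma_1\,d\bW$ with
\[ \Gamma_0=\mu(u(\xi)-u(\eta))-\Lambda(\xi-\eta),\qquad\Gamma_1=(\nabla\Phi\,\sigma)(\xi)-(\nabla\Phi\,\sigma)(\eta), \]
and
\[ J(t)=\int_0^t\nabla\Phi(\xi)a\,ds+\int_0^t\psi\,\partial_m\Phi(\xi)\,dW_m+\int_0^tj\,ds,\qquad|j|\le C|\psi|\,|D^2u(\xi)| . \]

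{\it Step 2 --} We show that $\E\sup_{t\le\tau'}|J|\le C\delta^{1/5}$.

By \eqref{eq.small} and \eqref{eq.krylov}, the last two integrals contribute at most $C\delta$. In the first, we freeze $\xi$ at the left endpoints of a grid of mesh $\ell\le1$. By the H\"older continuity of $\nabla\Phi$, this costs $C\ell^{1/4}$. Each of the at most $K/\ell$ complete grid intervals then contributes at most $C\delta$, by \eqref{eq.small}, and the incomplete one at most $C\ell$. Now take $\ell=\delta^{4/5}$.\smallskip

{\it Step 3 --} We estimate $\Delta$.

Let $v$ be the Hardy--Littlewood maximal function of $|D^2u|$. Then $\|v\|_{L^p}\le C$ and $|\nabla u(z)-\nabla u(z')|\le C(v(z)+v(z'))|z-z'|$. Consequently
\[ |\Gamma_0|\le C|\xi-\eta|,\qquad|\Gamma_1|\le C(1+v(\xi)+v(\eta))|\xi-\eta| . \]
Moreover, $|\xi-\eta|\le2(|\Delta|+|J|)$. Let $0<\theta\le\eps/4$, and let $\tau''$ be the minimum of $\tau'$ and the first time at which $|J|=\theta$. Up to $\tau''$ we have $|\xi-\eta|^2\le8(\theta^2+|\Delta|^2)$. It\^o's formula and \eqref{eq.krylov} therefore give
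\[ \E\log\big(1+\theta^{-2}|\Delta(\tau'')|^2\big)\le C . \]
If $\sup_{t\le\tau}|\xi-\eta|>\eps$ and $\sup_{t\le\tau'}|J|<\theta$, then $\tau''=\tau'$ and $|\Delta(\tau'')|\ge\eps/4$. Hence
\[ \P\Big(\sup_{t\le\tau}|\xi-\eta|>\eps\Big)\le\frac{C\delta^{1/5}}\theta+\frac C{\log(1+\eps^2/(16\theta^2))} . \]
It remains to choose first $\theta$ and then $\delta$.
\end{proof}

\subsection{Construction of the noise}
Choose $m_0\ge1$ and any positive $\kappa_1,\dots,\kappa_{m_0}$ with $\kappa_n\ge256\kappa_{n-1}$. These can be as small as we wish. Suppose that $\kappa_1,\dots,\kappa_m$ have been chosen, where $m\ge m_0$. Put $K_m:=m(\beta_m+\kappa_m)$, and let $\delta_m$ be given by Lemma \ref{l.stab} for $K=K_m$ and $\eps=2^{-m}$. Define $h_m\in(0,1]$ and $\kappa_{m+1}$ by
\begin{equation}\label{eq.choice}
mK_m^2h_m^{1/16}=\delta_m^2,\qquad\kappa_{m+1}:=\max\big\{256\kappa_m,\ (\kappa_m+\beta_{m+1})^8,\ h_m^{-4}\big\}.
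\end{equation}
The resulting sequence satisfies \eqref{eq.K} and does not depend on $E$ or $F$. It is fixed from now on.

\subsection{Pathwise uniqueness}
Assume for the moment that $|F|_\beta\le M$ on $E$. Put $F^{(m)}:=(F_1,\dots,F_m)$ and define the averaged drift
\[ b^m(z):=\cT(h_m)F^{(m)}(z),\qquad z\in P_mE . \]
It is Lipschitz continuous by Proposition \ref{p.tv}. For $x\in E$, let $\eta^m$ be the strong solution of \eqref{eq.eta} with $b=b^m$ and $\eta^m(0)=P_mx$.

\begin{thm}\label{t.unique}
Let $|F|_\beta\le M$, and let $X$ solve \eqref{eq.main} up to $\tau$ with $X(0)=x$. Then, for every $T>0$, $\sup_{t\le\tau\wedge T}|P_mX(t)-\eta^m(t)|\to0$ in probability as $m\to\infty$.
\end{thm}

\begin{proof}
By stopping we may assume that $\tau\le T$ and that $\|X\|\le\rho$ up to $\tau$. Below, $C'$ may also depend on $M,T,\rho$, but not on $m$. By Lemmas \ref{l.unique} and \ref{l.exist}, we can extend $X$ to $[0,\infty)$ as the solution of $[F(X)\one_{[0,\tau]},G]$.

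Up to $\tau$, the process $\xi:=P_mX$ solves \eqref{eq.xi} with
\[ b=b^m,\qquad a=F^{(m)}(X)-b^m(\xi),\qquad\psi=-\kappa_mX_{m+1}. \]
We have $|F^{(m)}|,|b^m|\le\sqrt m\,M\beta_m$, and up to $\tau$ also $|\xi|\le C\sqrt m\,\rho$ and $|\psi|\le C\kappa_m\rho$. For large $m$, these bounds and $T$ are all at most $K_m$. It remains to check \eqref{eq.small}. Write $h=h_m$. By \eqref{eq.L2} and \eqref{eq.choice},
\[ \E\int_0^\tau\psi^2\,ds\le C'\kappa_m^2\kappa_{m+1}^{-3/2}\le C'K_m^2h . \]

To treat $a$, put $\zeta(s):=\one_{s\le\tau}\big(F^{(m)}(X(s+h))-b^m(\xi(s))\big)$. A shift of the time variable shows that
\[ \Big|\int_0^{t\wedge\tau}a\,ds-\int_0^t\zeta\,ds\Big|\le2K_mh . \]
We apply \eqref{eq.tv} with $z=P_mX(s)$ and $\phi=w\cdot F^{(m)}/K_m$, for unit vectors $w\in\R^m$. Together with \eqref{eq.star} and \eqref{eq.choice}, this gives
\[ \big|\E[\zeta(s)\,|\,\F_s]\big|\le C'K_m\big(h^{-1}\kappa_{m+1}^{-1/2}+h^{1/16}\big)\le C'K_mh^{1/16}. \]
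Also $|\zeta|\le2K_m$, and $\zeta(s')$ is $\F_s$-measurable if $s'\le s-h$. Treating $s'\le s-h$ and $s'>s-h$ separately, we find
\[ \E\Big|\int_0^t\zeta\,ds\Big|^2=2\int_0^t\!\!\int_0^s\E[\zeta(s')\cdot\zeta(s)]\,ds'\,ds\le C'K_m^2h^{1/16}. \]
Both quantities in \eqref{eq.small} are thus at most $C'K_m^2h^{1/16}=C'\delta_m^2/m$. For large $m$, Lemma \ref{l.stab} yields $\P(\sup_{t\le\tau}|P_mX-\eta^m|>2^{-m})\le2^{-m}$.
\end{proof}

The processes $\eta^m$ are determined by $x$, $F$ and the noise. For bounded $|F|_\beta$ we therefore have pathwise uniqueness up to any stopping time. Moreover, every global solution is strong, and its joint law with the noise is unique.

\subsection{Existence of solutions}
One compactness argument gives both existence and the strong Feller property.

\begin{prop}\label{p.limit}
Let $|F|_\beta\le M$, $x^j\to x$ in $E$ and $0\le d_j\to0$. Suppose that $X^j$ starts at $x^j$ and solves $[f^j,G]$ with $f^j(t)=F(X^j((t-d_j)^+))$. Then, on some stochastic basis, \eqref{eq.main} has a global solution $X$ starting at $x$. Moreover, $X^j\to X$ in law on $C([0,\infty);E)$, and $\E\phi(X^j(t))\to\E\phi(X(t))$ for all $t>0$ and $\phi\in B_b(E)$.
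\end{prop}

\begin{proof}
By \eqref{eq.mom} and Kolmogorov's criterion, each coordinate of $X^j$ is tight. By \eqref{eq.mom} again, $\E\sup_{t\le T}\|(I-P_m)(X^j(t)-S(t)x^j)\|\to0$ as $m\to\infty$, uniformly in $j$. Since $S(\cdot)x^j\to S(\cdot)x$ uniformly, $(X^j)$ is tight. By Skorokhod's theorem we may assume that, along a subsequence, $X^j$ and its driving noise converge almost surely. Call the limit of $X^j$ $X$.

Let $t_j\to t>0$, $h<t\wedge1$ and $|\phi|\le1$. By \eqref{eq.tv}, for large $j$,
\begin{equation}\label{eq.approx}
\big|\E\phi(X^j(t_j))-\E\,\cT(h)\phi(X^j(t_j-h))\big|\le CMh^{1/16}.
\end{equation}
For continuous $\phi$ this passes to the limit. The resulting inequality for $X$ is a total variation bound, so it holds for Borel $\phi$ as well. Since $\cT(h)\phi$ is continuous and $h$ is arbitrary, $\E\phi(X^j(t_j))\to\E\phi(X(t))$ for all $\phi\in B_b(E)$. Applying this to $|\phi-\phi'|$, with $\phi'$ bounded and continuous, gives
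\[ \limsup_j\E|\phi(X^j(t_j))-\phi(X(t))|\le2\,\E|\phi-\phi'|(X(t)). \]
The right-hand side can be made arbitrarily small. In particular, $f^j_n(t)\to F_n(X(t))$ in $L^1(\Omega)$ for all $n$ and $t>0$. The stochastic integrals in \eqref{eq.lin} converge by \cite[Lemma 3.1]{GK}. So $X$ solves \eqref{eq.main} for the filtration generated by $X$ and the limit noise. By uniqueness in law, the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
(1) First let $|F|_\beta$ be bounded. For $x^j=x$ and $d_j=1/j$, Lemma \ref{l.exist} produces $X^j$ step by step on intervals of length $1/j$. Proposition \ref{p.limit} gives a solution on some stochastic basis. By Theorem \ref{t.unique} it is an adapted functional of the noise, and this functional solves the equation on every basis.

In general, let $X^\rho$ be the solution for the drift $F\one_{\|\cdot\|\le\rho}$, where $\rho>\|x\|$ is an integer. Let $\tau_\rho$ be the first time at which $\|X^\rho\|=\rho$. By local pathwise uniqueness, these processes fit together to a solution $X$ up to $\tau_\infty:=\lim\tau_\rho$, and every local solution is a restriction of $X$.\smallskip

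(2) Up to $\tau_\rho$, $X$ agrees with the solution of $[F(X)\one_{[0,\tau_\rho]},G]$, to which Lemma \ref{l.exist} applies. In case (a), let $v(t)$ be the $L^4(\Omega)$-norm of $\sup_{s\le t\wedge\tau_\rho}\|X(s)\|$. For $t\le T$, \eqref{eq.mom} and the monotonicity of $v$ give
\[ v(t)\le C_T(1+\|x\|)+C_TM\int_0^t(t-s)^{-7/16}(1+v(s))\,ds . \]
The singular Gronwall lemma bounds $v(T)$ independently of $\rho$. Hence $\tau_\infty=\infty$.

In case (b) we apply It\^o's formula to $\sum_{n\le m}X_n^2$. The contributions of the damping and of the multiplicative noise telescope to $\kappa_m^2(X_{m+1}^2-X_m^2)$. Thus
\[ \E\|P_mX(t\wedge\tau_\rho)\|^2\le\|x\|^2+\E\int_0^{t\wedge\tau_\rho}\Big(\sum_{n\le m}\big(2F_n(X)X_n+g_n^2\big)+\kappa_m^2X_{m+1}^2\Big)ds . \]
By \eqref{eq.K} and \eqref{eq.L2}, the last term disappears as $m\to\infty$, and $\E\int_0^{t\wedge\tau_\rho}\sum\beta_n|X_n|\,ds$ is finite. Dominated convergence, (b) and Gronwall's lemma bound $\E\|X(t\wedge\tau_\rho)\|^2$ independently of $\rho$. Again $\tau_\infty=\infty$.

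Put $\cP(t)\phi(x):=\E_x\phi(X(t))$, where $t>0$ and $|\phi|\le1$. By Proposition \ref{p.limit} with $d_j=0$, the function $x\mapsto\E_x\phi(X^\rho(t))$ is continuous. It differs from $\cP(t)\phi(x)$ by at most $2\P_x(\tau_\rho\le t)$. This probability tends to $0$ as $\rho\to\infty$. It is also upper semicontinuous in $x$, by Proposition \ref{p.limit} and the portmanteau theorem. Hence $\cP(t)\phi$ is continuous. The Markov property follows from uniqueness in law by the usual conditioning argument \cite[Theorem 4.4.2]{EK}.
\end{proof}

\section{Asymptotic behavior}\label{sect.inv}

No stability assumption on the drift is needed for the following result.

\begin{thm}\label{t.inv}
In the situation of Theorem \ref{t.main}, let $|F|_\beta$ be bounded. Then $\cP$ has a unique invariant probability measure $\pi$, and $\cP(t)\phi(x)\to\int\phi\,d\pi$ as $t\to\infty$, for all $x\in E$ and $\phi\in B_b(E)$.
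\end{thm}

\begin{proof}
The first estimate in \eqref{eq.mom} is now uniform in $T$. For the solution starting at $0$ it gives $\sup_t\E\sum\kappa_n^{1/2}|X_n(t)|<\infty$. The sublevel sets of $x\mapsto\sum\kappa_n^{1/2}|x_n|$ are compact in $E$, because $\kappa_n^{-1/2}\|e_n\|\to0$. The Krylov--Bogoliubov theorem yields $\pi$. By Proposition \ref{p.tv}, the transition probabilities at time $1$ are mutually equivalent. The remaining assertions follow from Doob's theorem \cite[Theorem 4.2.1]{DZ}.
\end{proof}

For $F=0$ on a Hilbert space, the mean energy therefore stays bounded, although the additive noise supplies energy at a constant rate. This is anomalous dissipation as in \cite{BFM2}.

\section{Transport noise}\label{sect.transport}

We now prove Theorem \ref{t.transport}. In this section $\mathbb T^d=(\R/2\pi\mathbb Z)^d$, the indices $l,m,n$ run through $\mathbb Z^d\setminus\{0\}$, and $y_n$ denotes a Fourier coefficient. We put $|y|_r^2:=\sum|n|^{2r}|y_n|^2$, $|y|:=|y|_0$ and $\nu:=1-\alpha$. The assumptions give $\alpha<\frac12$, $0<\gamma<\nu$ and $2\gamma+2\nu>d$. Constants depend only on $d$ and the exponents.

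The Kraichnan field has $\mathbb C^d$-valued Brownian motions $V_l$ as its Fourier coefficients. They are independent apart from $V_{-l}=\overline{V_l}$, and their real and imaginary parts are independent and identically distributed. The matrix $\E V_l(1)V_l(1)^*$ is $|l|^{-d-2\alpha}$ times the projection onto $l^\perp$. Put
\[ q(n,m):=\frac{|n\wedge m|^2}{|n-m|^{d+2+2\alpha}}\quad(m\ne n),\qquad\lambda_n:=\frac12\sum_{m\ne n}q(n,m). \]
The It\^o form of \eqref{eq.transport} is, with $f=F(X)$,
\begin{equation}\label{eq.fourier}
dX_n=(f_n-\lambda_nX_n)\,dt-i\sum_{m\ne n}X_m\,n\cdot dV_{n-m}+|n|^{-\gamma}dB_n .
\end{equation}
The middle term has quadratic variation $\sum_mq(n,m)|X_m|^2dt$. A \emph{solution} is now a progressive $H$-valued process, with $\E|X(t)|^2$ locally bounded, that satisfies \eqref{eq.fourier} almost surely for each $t$. Uniqueness in law refers to finite dimensional distributions.

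\subsection{The linear equation}
Let $Qw(n):=\sum_mq(n,m)(w(m)-w(n))$, and let $\Pi(t)$ be the minimal sub-Markovian semigroup with jump rates $q$. It is symmetric. The next lemma is a lattice version of the estimate in \cite{GGM}.

\begin{lem}\label{l.green}
Let $0\le r<\nu$ and $a(n):=|n|^{2r}$. Then $\int_0^T\Pi(t)a(n)\,dt\le C_T|n|^{2r-2\nu}$.
\end{lem}

\begin{proof}
Put $s:=\nu-r$, $w(n):=|n|^{-2s}$ and $e:=n/|n|$. Then $|n|^{-2r}Qw(n)$ is a Riemann sum of mesh $1/|n|$ for
\[ J:=\int_{\R^d}k_e(y)\,(|y|^{-2s}-1)\,dy,\qquad k_e(y):=\frac{|e\wedge y|^2}{|y-e|^{d+2+2\alpha}} . \]
The integrand is bounded near $0$, is $O(|y-e|^{1-d-2\alpha})$ near the grid point $e$, and is $O(|y|^{-d-2\alpha})$ at infinity. As $0<\alpha<\frac12$, the sums converge to $J$ as $|n|\to\infty$, and $J$ does not depend on $e$. The substitution $y\mapsto y/|y|^2$ in the unit ball gives
\[ J=\int_{|y|>1}k_e(y)\,(|y|^{-2s}-1)\,(1-|y|^{2s+2\alpha-2-d})\,dy<0 . \]
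Hence $(\mu-Q)w\ge c\,a$ for some $\mu,c>0$. Since $\int_0^\infty e^{-\mu t}\Pi(t)a\,dt$ is the smallest $v\ge0$ with $(\mu-Q)v\ge a$, it is at most $w/c$.
\end{proof}

For a given bounded $H$-valued $f$ and a square integrable initial value, \eqref{eq.fourier} has at most one solution. This follows from the maximum principle in the proof of Lemma \ref{l.unique}, applied to $p_n=\int_0^Te^{-t}\E|D_n|^2dt$.

For existence, first omit the additive noise and restrict the system to $|n|,|m|\le N$, keeping $\lambda_n$. The noise operators remain skew-symmetric and $\sum_{|n|\le N}q(n,m)\le2\lambda_m$. So the solution $U$ satisfies
\begin{equation}\label{eq.energy}
|U(t)|\le|U(0)|+\int_0^t|f|\,ds\quad\text{almost surely}.
\end{equation}
A weak limit as $N\to\infty$ solves the full system and inherits \eqref{eq.energy}. The same construction, with a bound in mean square, allows additive noise $g_n\,dB_n$ in finitely many modes.

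If $f=0$, then $p_n(t):=\E|X_n(t)|^2$ solves $p'=Qp+g^2$. So does $\Pi(t)p(0)+\int_0^t\Pi(s)g^2\,ds$. Both are locally bounded in $\ell^1$, and the maximum principle, applied to the modulus of their difference, shows that they agree. By symmetry and Lemma \ref{l.green}, this has two consequences. First, the solution $Y^y$ with initial value $y\in H$, no forcing and no additive noise satisfies
\begin{equation}\label{eq.smooth}
\int_0^1\E|Y^y(t)|_r^2\,dt\le C|y|^2_{r-\nu}\qquad(0\le r<\nu).
\end{equation}
Second, $\E|X(t)|^2\le C_T\sum g_n^2|n|^{-2\nu}$ for $t\le T$ if $X(0)=0$. As $2\gamma+2\nu>d$, we can pass to the full additive noise $g_n=|n|^{-\gamma}$. By linearity, \eqref{eq.fourier} is thus uniquely solvable for every given bounded $f$. We define $Z^x$ and the Markov semigroup $\cT$ by $f=0$, as before.

\subsection{Proof of Theorem \ref{t.transport}}
Let $|F|\le M$, $|\phi|\le1$ and $0<t\le1$.\smallskip

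{\it Step 1 --} We prove a gradient estimate.

Put $u:=t^{-1}(-\Delta)^{\gamma/2}Y^y$, $I:=\int_0^t\langle u,dB\rangle$ and $\Sigma:=\int_0^t|u|^2ds$. Choose $r\in(\gamma,\nu)$ and let $\theta:=\frac12(1+\gamma/r)<1$. We interpolate between \eqref{eq.energy} and \eqref{eq.smooth}, and we also use \eqref{eq.smooth} with exponent $\gamma$. This gives
\[ \E\Sigma\le C\min\big\{t^{-2\theta}|y|^2,\ t^{-2}|y|^2_{\gamma-\nu}\big\}. \]
The process $Z^x(s)+(1-s/t)Y^y(s)$ starts at $x+y$ and equals $Z^x(t)$ at time $t$. It solves the equation with $f=0$ and with $B$ replaced by $B-\int u\,ds$. As $u$ is independent of $B$, Girsanov's theorem applies and yields
\[ \cT(t)\phi(x+y)=\E\big[\phi(Z^x(t))\,e^{I-\Sigma/2}\big]. \]
Given $V$, the variable $I$ is centered Gaussian with variance $\Sigma$, so $\E|e^{I-\Sigma/2}-1-I|\le3\,\E\Sigma$. Also, $I$ is linear in $y$. Hence $\cT(t)\phi$ is continuous for $|\cdot|_{\gamma-\nu}$ and differentiable on $H$, with $|D\cT(t)\phi|\le Ct^{-\theta}$ and Taylor remainder at most $Ct^{-2}|y|^2$.\smallskip

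{\it Step 2 --} For a solution of \eqref{eq.fourier} with $|f|\le M$ and Lipschitz $\phi$, we show that
\begin{equation}\label{eq.duhamel}
\E\phi(X(t))=\E\,\cT(t)\phi(X(0))+\int_0^t\E\big\langle D\cT(t-s)\phi(X(s)),f(s)\big\rangle\,ds .
\end{equation}
This is the counterpart of the perturbation formula in \cite{Ku}.

Put $\Psi(s):=\E\,\cT(t-s)\phi(X(s))$. For $s'<s$, let $Z'$ solve the equation with $f=0$ and $Z'(s')=X(s')$, and put $U:=X(s)-Z'(s)$. Then $\Psi(s')=\E\,\cT(t-s)\phi(Z'(s))$, and $|U|\le M(s-s')$ by \eqref{eq.energy}. Thus $\Psi$ is continuous at $t$ and, by Step 1, locally Lipschitz on $[0,t)$, with
\[ \Psi(s)-\Psi(s')=\E\big\langle D\cT(t-s)\phi(X(s)),U\big\rangle+O((s-s')^2). \]
By \eqref{eq.fourier}, $U_n=\int_{s'}^sf_n+O((s-s')^{3/2})$ in $L^2(\Omega)$ for each $n$. At a Lebesgue point $s$ of $f$, it follows that $U/(s-s')\to f(s)$ weakly in $L^2(\Omega;H)$ as $s'\uparrow s$. This identifies $\Psi'$ and proves \eqref{eq.duhamel}.\smallskip

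{\it Step 3 --} We prove uniqueness and the strong Feller property.

Let $v(t)$ be the total variation distance between the laws of two solutions of \eqref{eq.transport} at time $t$. Bounded Lipschitz functions suffice to compute it. If the initial laws agree, \eqref{eq.duhamel} gives $v(t)\le CM\int_0^t(t-s)^{-\theta}v(s)\,ds$. So $v=0$ on $[0,1]$, and by iteration on $[0,\infty)$. Conditioning as in \cite[Theorem 4.4.2]{EK} gives uniqueness in law and the Markov property. For initial values $x$ and $x'$, the inequality has the additional term $Ct^{-\theta}|x-x'|$. The singular Gronwall lemma then yields $v(t)\le C_Mt^{-\theta}|x-x'|$.\smallskip

{\it Step 4 --} We construct a solution.

Let $X^j=Z^x+U^j$ solve \eqref{eq.fourier} with $f(t)=F(X^j((t-1/j)^+))$. By \eqref{eq.energy}, $|U^j(t)|\le Mt$, so the coefficients of $U^j$ are tight in $C([0,\infty))$. By Skorokhod's theorem we may assume that they converge locally uniformly, together with those of $Z^x$, $V$ and $B$. Since the second moments in $H$ are bounded, the limit $X$ satisfies $|X^j(t_j)-X(t)|_{\gamma-\nu}\to0$ in probability whenever $t_j\to t$.

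By \eqref{eq.duhamel}, estimate \eqref{eq.approx} holds with $h^{1-\theta}$ in place of $h^{1/16}$. By Step 1, the argument following \eqref{eq.approx} applies on $(H,|\cdot|_{\gamma-\nu})$, which has the same Borel sets as $H$. So the drift terms converge. The stochastic integrals converge because $q(n,m)\to0$ as $m\to\infty$. Hence $X$ solves \eqref{eq.transport}.\qed

\section{Examples}\label{sect.ex}

\subsection{Ordinary differential equations}
Let the basis be normalized. Theorem \ref{t.main} then applies to every bounded Borel $F:E\to E$. The following elementary observation shows that additive noise alone cannot achieve this, whatever its law.

\begin{prop}\label{p.additive}
Let $Z$ be any process with continuous paths in $E$. There is a bounded Borel $F:E\to E$ such that, almost surely, $X(t)=\int_0^tF(X(s))\,ds+Z(t)$ has no solution on any interval $[0,T]$.
\end{prop}

\begin{proof}
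Coordinates tend to zero uniformly on compact sets. We can therefore choose $n_1<n_2<\dots$ with $2^j\sup_{t\le1}|Z_{n_j}(t)|\to0$ almost surely. Let $v:=\sum2^{-j}e_{n_j}$. Put $F(x):=v$ if $2^jx_{n_j}\to0$, and $F(x):=0$ otherwise. A solution on $[0,T]$, $T\le1$, has the form $X=c(t)v+Z$, and $2^jX_{n_j}(t)\to c(t)$. So $c(0)=0$ and $c'=\one_{c=0}$ almost everywhere. But $c'=0$ almost everywhere on $\{c=0\}$. This set is therefore null, which gives $c\equiv0$, a contradiction.
\end{proof}

\subsection{Semilinear equations with an arbitrary linear part}
Let $A$ be a closed, densely defined operator on an infinite dimensional separable Hilbert space $E$. Choose an orthonormal basis in $D(A^*)$ and $\beta_n\ge\|A^*e_n\|$. For a Borel map $F^0:E\to E$ of linear growth, the drift $Ax+F^0(x)$ has the coordinates
\[ F_n(x)=\langle x,A^*e_n\rangle+\langle F^0(x),e_n\rangle , \]
which satisfy condition (a) of Theorem \ref{t.main}. One noise thus gives unique global strong solutions and the strong Feller property for all such $F^0$. This covers wave, Schr\"odinger and heat equations in every dimension, also on unbounded domains.

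\subsection{Partial differential equations on the torus}
Let $(e_n)$ be the real orthonormal Fourier basis of $L^2(\mathbb T^d)$, ordered by frequency. Take $\beta_n=2^n$ and $g_n=\eps2^{-n}$ with any $\eps>0$. Hypothesis \ref{hyp} (1) holds for every Sobolev space $E=H^s(\mathbb T^d)$ with $s\ge0$. If $\varphi$ is Borel and locally bounded and $s>k+d/2$, then $F(u)=\varphi(\cdot,u,\nabla u,\dots,\nabla^ku)$ satisfies Hypothesis \ref{hyp} (2). A single noise therefore makes all equations
\[ \partial_tu=\varphi(\cdot,u,\nabla u,\dots,\nabla^ku), \]
of every order and type, locally well-posed in the sense of Theorem \ref{t.main} (1).

Finally, let $E$ consist of the divergence free fields in $L^2(\mathbb T^d;\R^d)$, $d\ge2$, with its Fourier basis and the same $\beta$ and $g$. The Euler equations with a Borel force $F^0:E\to E$ of linear growth correspond to
\[ F_n(u)=\int_{\mathbb T^d}(u\otimes u):\nabla e_n+\langle F^0(u),e_n\rangle . \]
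If $\sum2^n|u_n|<\infty$, then $u$ is smooth and the quadratic part does not contribute to $\sum F_n(u)u_n$. So condition (b) holds. With our noise, these equations have a pathwise unique global strong solution for every initial value of finite energy.

\end{document}
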